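# Twisted Lie bialgebras, hairy graphs, and weight zero cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of the twisted properad of Lie bialgebras, and of its involutive version, in all arities and genera. It is a properad of undirected hairy graphs. We use this to correct Merkulov's quasi-Lie bialgebra theorem and to lift the corrected statement from cohomology to chains. We then show that the map to twisted ribbon graphs induces the inclusion of the weight zero compactly supported cohomology of $\mathcal M_{g,m}$. This proves a conjecture of Andersson, Willwacher and Živković.

## 1. Known and new results

We work over $\mathbb Q$. For a properad $P$, we write $P(g;m,n)$ for the part of genus $g$ with $m\ge1$ outputs and $n\ge0$ inputs.

The properad $\mathrm{Lieb}_{c,d}$ governs Lie bialgebras with bracket of degree $1-d$ and cobracket $\Delta$ of degree $1-c$. Its involutive quotient, for $c+d$ even, is $\mathrm{Lieb}^\diamond_{c,d}$, and $\mathrm{qLieb}_{c,d}$ governs quasi-Lie bialgebras. The prefix "Ho" denotes the minimal resolution. Willwacher's twisting $\mathsf{tw}P$ adjoins a Maurer–Cartan element $\gamma$ to $P$. Put $t=\Delta(\gamma)$.

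### Previous results

1. Merkulov [M1, §3.4] states that for every $P$ under $\mathrm{Lieb}_{c,d}$ there is a morphism $\mathrm{qLieb}_{c-1,d}\to H(\mathsf{tw}P)$. It preserves the bracket, sends the associator to a multiple of $[t_{12},t_{23}]$, and sends the cobracket to
$$\Delta'(x)=\tfrac12(\mathrm{ad}_x\otimes1-1\otimes \mathrm{ad}_x)\,t. \tag{1}$$
This statement concerns cohomology only.

2. The part of $H(\mathsf{tw}\,\mathrm{Lieb}_{c,d})$ *without inputs* is hairy graph cohomology ([AWZ, Theorem 2], [M1, §3.5]). Kalugin [K] proved a version of the underlying graph comparison with weighted vertices. These results do not describe the properad structure, since operations without inputs cannot be composed with each other.

3. Andersson, Willwacher and Živković [AWZ] conjectured that their map from oriented hairy graphs to ribbon graphs is injective on cohomology, and equals the Chan–Galatius–Payne inclusion $W_0H_c(\mathcal M_{g,m})\subset H_c(\mathcal M_{g,m})$ up to a scalar. Merkulov and Willwacher [MW1] had conjectured injectivity for graphs without hairs. Kalugin [K] derived both statements from a further conjecture. I know of no earlier unconditional proof.

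### New results

In §2 we define a dg properad $\mathsf{HG}$ of undirected hairy graphs, its version $\mathsf{HG}^\diamond$ with weighted vertices, and properads $\mathsf C$, $\mathsf C^\diamond$ of directed graphs.

**Theorem A.** *For all $c,d$ there are explicit genus-preserving quasi-isomorphisms of dg properads*
$$\mathsf{HG}\xleftarrow{\ F\ }\mathsf C\xrightarrow{\ \iota\ }\mathsf{tw}\,\mathrm{Holieb}_{c,d}\longrightarrow\mathsf{tw}\,\mathrm{Lieb}_{c,d}.$$
*For $c+d$ even the same holds with $\diamond$ on all four terms. In both cases, composing every input with $t$ identifies the cohomology of type $(g;m,n)$ with that of type $(g;m+n,0)$, raising degrees by $n(1-c+d)$.*

Let $Y_{m,n}\in\mathsf{HG}(0;m,n)$ be the graph with one vertex. On cohomology, $Y_{1,2}$ is the bracket, $Y_{2,1}=\pm\Delta'$, and $Y_{3,0}=\pm[t_{12},t_{23}]$.

**Theorem B.**

*(a) The morphisms $\mathrm{qLieb}_{c-1,d}\to H(\mathsf{tw}\,\mathrm{Lieb}_{c,d})$ preserving the genus and the bracket are exactly*
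$$\text{cobracket}\mapsto0,\qquad \text{associator}\mapsto\mu Y_{3,0}\qquad(\mu\in\mathbb Q).$$

*(b) Each has a unique genus-preserving lift to a dg morphism $\mathrm{Hoqlieb}_{c-1,d}\to\mathsf{HG}$. It sends the generator $q_{m,n}$ to $\mu^{(m-1)/2}Y_{m,n}$ for odd $m$, and to $0$ for even $m$.*

*(c) For each $\mu$ and every dg properad $P$ under $\mathrm{Holieb}_{c,d}$, there is a dg morphism $\mathrm{Hoqlieb}_{c-1,d}\to\mathsf{tw}P$. It is natural in $P$, extends the twisted $L_\infty$-structure, and induces the structure in (a) on cohomology.*

Part (a) means that the theorem of [M1, §3.4] is incorrect as stated: the cobracket (1) must be replaced by $0$. Section 4 gives a four-dimensional counterexample that is independent of the rest of this paper.

Now let $c=d=0$. Let $\rho:\mathsf{tw}\,\mathrm{Lieb}^\diamond_{0,0}\to\mathsf{tw}\,\mathrm{RGra}$ be the twist of the Merkulov–Willwacher map to ribbon graphs, which sends the bracket to an edge and the cobracket to a loop. Recall that $H^k(\mathsf{tw}\,\mathrm{RGra})(g;m,0)=H_c^{k-m}(\mathcal M_{g,m})$ for $2g+m\ge3$ [M2].

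**Theorem C.** *Let $2g+m+n\ge3$. Then*
$$H^k(\mathsf{tw}\,\mathrm{Lieb}^\diamond_{0,0})(g;m,n)\cong W_0H_c^{k-m}(\mathcal M_{g,m+n}),$$
*and $\rho$ is injective on this space. For $n=0$ it is a nonzero multiple of the inclusion of $W_0$. The same holds for $\mathsf{tw}\,\mathrm{Lieb}_{0,0}$ unless $(g;m,n)=(1;1,0)$.*

The case $n=0$ of the last assertion is the conjecture of [AWZ]. The exception is necessary, and it is also excluded from their statement of the weight zero theorem.

**Corollary D.** *The Merkulov–Willwacher map from the oriented graph complex $\mathsf{OGC}_1$ to the ribbon graph complex $(\mathsf{RGC}_0,\delta+\Delta_1)$ is injective on cohomology in every loop order $g\ge2$.*

## 2. Definitions

### 2.1. Conventions

Shifting the underlying vector space changes $(c,d)$ into $(D,0)$, where $D=c+d$. We use this normalization and drop the subscripts.

We treat the ordinary and involutive cases together. In the involutive case $D$ is even, vertices carry weights $a\ge0$, and the genus of a graph is its first Betti number plus its total weight. In the ordinary case put $a=0$ and $\hbar=0$ below. All complexes are considered one genus at a time.

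Formulas are displayed for even $D$ unless stated otherwise. This loses nothing, because in the ordinary case all formulas for differentials and morphisms are sums of trees. The lines $\mathrm{sgn}_m$, placed in degree $1-m$, form a dioperad, and tensoring with it changes $D$ into $D+1$. So tree formulas and tree identities for one $D$ give those for all $D$.

We record a family of symmetric operations $u^a_{m,n}$ as a series
$$u(x,p)=\sum\frac{\hbar^a}{m!\,n!}\,(u^a_{m,n})^{i_1\dots i_m}_{j_1\dots j_n}\,p_{i_1}\cdots p_{i_m}\,x^{j_1}\cdots x^{j_n}.$$
The variables $x,p$ commute, the coefficients carry the degrees, and a repeated index denotes an edge. Put
$$u\star v=\sum_{l\ge1}\frac{\hbar^{l-1}}{l!}\,\frac{\partial^lu}{\partial x^{i_1}\cdots\partial x^{i_l}}\,\frac{\partial^lv}{\partial p_{i_1}\cdots\partial p_{i_l}}.$$
This is the sum of all two-vertex graphs with upper vertex $u$ and lower vertex $v$.

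### 2.2. Twisting

The properad $\mathrm{Holieb}$ is free on generators $e^a_{m,n}$ of degree $1+D(1-m-a)$, where $m,n\ge1$ and $(m,n,a)\ne(1,1,0)$. Its differential is $e\mapsto-e\star e$. The projection to $\mathrm{Lieb}$ is a quasi-isomorphism; see [MV] for the ordinary case and [CMW] for the involutive case.

Adjoin an element $\gamma$ of arity $(1,0)$ and degree $0$, and complete with respect to the number of $\gamma$'s. Write
$$e(x+\gamma,p)=\kappa+h+f,$$
where $\kappa$ and $h$ are the components of types $(m,n,a)=(1,0,0)$ and $(1,1,0)$.

Extend the differential to $\delta_0$ by $\delta_0\gamma=-\kappa$. Let $D_h$ be the inner derivation $D_hu=h\star u-(-1)^{|u|}u\star h$, which attaches $h$ to the legs of a graph. The differential of $\mathsf{tw}\,\mathrm{Holieb}$ is $\delta=\delta_0+D_h$. The same definition gives $\mathsf{tw}P$ for any $P$ under $\mathrm{Holieb}$, as in [M1].

By the chain rule, the terms containing $\kappa$ cancel, and
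$$\delta_0(\kappa+h+f)=-(h+f)\star(h+f).$$
Separating types gives
$$\delta f=-f\star f,\qquad \delta h=h\star h,\qquad \delta e=-e\star e+h\star e+e\star h. \tag{2}$$

Let $\mathsf C$ be the free properad on symbols $f^a_{m,n}$, where $m\ge1$, $n\ge0$ and $(m,n,a)\ne(1,0,0),(1,1,0)$, with $\delta f=-f\star f$. By (2) there is a dg morphism $\iota:\mathsf C\to\mathsf{tw}\,\mathrm{Holieb}$.

### 2.3. Hairy graphs

Call a vertex of weight $a$ and valence $k$ *stable* if $2a+k\ge3$. Take the following generators:

- an element $t$ of arity $(2,0)$, degree $1-D$ and symmetry $(-1)^D$;
- symmetric elements $s^a_k$ of arity $(0,k)$ and degree $D(1-a)$, for $k\ge1$ and $2a+k\ge3$.

The properad $\mathsf{HG}$ is spanned by the connected graphs on these generators with at least one output. Writing $\partial_i=\partial/\partial x^i$, its differential is
$$\delta t=0,\qquad \delta s=\tfrac12t^{ij}\big(\partial_is\,\partial_js+\hbar\,\partial_i\partial_js\big),$$
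with terms constant in $x$ discarded.

Regard each $s$ as a vertex and each $t$ as an edge or an output leg. Then $\mathsf{HG}(g;N,0)$ is the usual complex of undirected stable graphs with $N$ labelled hairs, with loops allowed. The differential splits a vertex or, in the involutive case, trades a unit of weight for a loop. Attaching $t$ to all inputs is an isomorphism of complexes, up to shift,
$$\mathsf{HG}(g;m,n)\cong\mathsf{HG}(g;m+n,0). \tag{3}$$
This is a dg version of the description of Casimir algebras by diagrams in [HV].

Define
$$F(f)=\tfrac12t^{ij}p_ip_j+\ell,\qquad \ell=t^{ij}p_i\,\partial_js.$$
Thus $F$ sends $f^0_{2,0}$ to $t$, sends $f^a_{1,n}$ to $s^a_{n+1}$ with one $t$ attached, and kills the other generators. We have
$$F(f)\star F(f)=t^{ij}p_i\,t^{kr}\Big(p_r\,\partial_j\partial_ks+\partial_j\partial_ks\,\partial_rs+\tfrac\hbar2\,\partial_j\partial_k\partial_rs\Big).$$
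The first term vanishes because $t$ is odd. The other two sum to $t^{ij}p_i\partial_j(\delta s)=-\delta\ell$. So $F$ is a dg morphism. On operations without inputs it is the spanning forest map of [AWZ, K].

## 3. Proof of Theorem A

The map $\mathsf{tw}\,\mathrm{Holieb}\to\mathsf{tw}\,\mathrm{Lieb}$ is a quasi-isomorphism, by the complete filtration by the number of $\gamma$'s. In view of (3), it remains to treat $\iota$ and $F$.

**Proposition 1.** *The map $\iota$ is a quasi-isomorphism.*

*Proof.* In type $(0;1,0)$ the source is zero. The target is quasi-isomorphic to the acyclic complex spanned by $\gamma$ and $[\gamma,\gamma]$.

Fix any other type $(g;m,n)$. The degree of a graph is $D(1-g-m)$ plus its number of vertices other than $\gamma$. Hence the filtrations by numbers of vertices used below are finite in each degree.

*Step 1.* Call a vertex a *bud* if it is $\gamma$, or if it is some $e^0_{1,k}$ all of whose inputs come from buds. Deleting the buds of a graph leaves its *core*. A graph is a core with a forest of buds attached to each vertex. This forest must be nonempty exactly when the core vertex has no inputs or has type $(1,1,0)$.

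Filter by the number of core vertices. The terms of $\delta$ that preserve this number act on buds, or split a new bud off a core vertex. The associated graded complex is therefore
$$\bigoplus_{\text{cores }G}\Big(\widehat{\bigotimes}_{v\in G}B_v\Big)_{\mathrm{Aut}\,G},$$
up to orientation lines. Here $B_v=\mathbb Q\oplus B$ if the forest at $v$ may be empty, and $B_v=B$ otherwise. The complex $B$ consists of rooted trees with leaves $\gamma$, in which the root has at least one input and all other internal vertices have at least two.

Consider the part of the differential of $B$ that preserves the number of leaves. If there are at least two leaves, moving all inputs of the root to a new vertex is a bijection from trees whose root has several inputs to trees whose root has one. This part of $B$ is thus the cone of an isomorphism, and is acyclic.

By completeness, $H(B)$ is one-dimensional and is detected by the tree with one leaf. It is represented by $\sum_{k\ge1}\gamma^k/k!$, which is a cocycle by the cancellation used for (2). Filtering by the total number of leaves gives the corresponding statement for completed tensor products.

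So the cohomology of the associated graded is spanned by cores whose vertices are decorated with $\exp(\gamma)-1$ or, where allowed, with $1$. After a change of basis, these decorations are exactly $e$, $f$ and $h$. Hence the subproperad $\mathsf E$ generated by $e,f,h$ is free, and its inclusion is a quasi-isomorphism. Its differential is (2).

*Step 2.* This step uses strings of bivalent vertices, in the style of [MW2]. Filter $\mathsf E$ by the number of vertices other than $h$. Fix a graph on $e$'s and $f$'s. Before taking coinvariants, its summand in the associated graded is a tensor product of complexes $\mathbb Q[h]$, one for each edge and leg.

Let $\alpha,\beta\in\{0,1\}$ record whether the upper and lower ends of an edge are $e$-vertices. The free end of a leg counts as $0$. By (2), the differential on this factor is
$$h^k\longmapsto\begin{cases}(\alpha-\beta)\,h^{k+1},&k\text{ even},\\(\alpha+\beta-1)\,h^{k+1},&k\text{ odd}.\end{cases}$$
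The factor is acyclic if $\alpha\ne\beta$. If $\alpha=\beta$, its cohomology is spanned by $h^0$.

Every graph is connected and has a leg. So only the graphs with all vertices of type $f$ survive, and $\mathsf C\to\mathsf E$ is a quasi-isomorphism. ∎

**Proposition 2.** *The map $F$ is a surjective quasi-isomorphism.*

*Proof.* Every generator of $\mathsf C$ except $f^0_{2,0}$ is stable. In the unstable types, both properads contain only the identity and $t$. Fix a stable type; both complexes are then finite-dimensional.

The *skeleton* of a graph in $\mathsf C$ is obtained by smoothing out its vertices $f^0_{2,0}$ and forgetting the directions of internal edges. Filter by the number of edges of the skeleton. On $\mathsf{HG}$ the graded differential is zero. On $\mathsf C$, the remaining terms split off a vertex $f^0_{2,0}$ along a single edge. These terms preserve the skeleton, so
$$\mathrm{gr}\,\mathsf C=\bigoplus_\Gamma O(\Gamma)_{\mathrm{Aut}\,\Gamma},$$
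where $O(\Gamma)$ is spanned by the graphs with skeleton identified with $\Gamma$.

Such a graph is determined by the set $A$ of outgoing half-edges at the vertices of $\Gamma$. View each element of $A$ as an arrow from its vertex to the other end of its edge or leg. The conditions on $A$ are:

- it contains no input leg;
- every vertex emits an arrow;
- the arrows form no directed cycle, including cycles of length one or two.

Each edge or output leg without an arrow carries a vertex $f^0_{2,0}$. The differential deletes one arrow in all permitted ways, with coefficients $\pm1$.

Call $A$ a *forest* if every vertex emits exactly one arrow. The map $F$ is induced by an equivariant map from $O(\Gamma)$ to the orientation line of $\Gamma$. This map sends each forest to a generator and all other $A$ to zero. It suffices to show that it is a quasi-isomorphism.

Order the vertices as $v_1,\dots,v_r$ so that each $v_i$ has a half-edge $\alpha_i$ which is an output leg or leads to an earlier vertex. Let $O_i$ be spanned by those $A$ in which $v_j$ emits only $\alpha_j$, for every $j\le i$. These are subcomplexes
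$$O(\Gamma)=O_0\supset O_1\supset\dots\supset O_r.$$

In $O_{i-1}$, adding $\alpha_i$ never creates a cycle, since the path following it is forced through earlier vertices to an output. So the basis of $O_{i-1}/O_i$ splits into pairs $A$, $A\sqcup\{\alpha_i\}$. This quotient is the cone of an isomorphism and is acyclic. Finally, $O_r$ is spanned by one forest and maps isomorphically to the orientation line. ∎

This proves Theorem A.

## 4. Proof of Theorem B

**A counterexample to (1).** Take $(c,d)=(2,1)$ and $V=\mathfrak{sl}_2\oplus\mathbb Q\gamma$, with $\gamma$ central of degree $1$. Let $\Delta$ vanish on $\mathfrak{sl}_2$, and let $\Delta\gamma=t\in S^2\mathfrak{sl}_2$ be the Casimir element. Since $t$ is invariant, $V$ is a $\mathrm{Lieb}_{2,1}$-algebra. The element $\gamma$ is Maurer–Cartan and the twisted differential is zero.

On $\mathfrak{sl}_2$, formula (1) gives a module isomorphism $\Delta':\mathfrak{sl}_2\to\Lambda^2\mathfrak{sl}_2$. Therefore
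$$x\cdot\Delta'(y)-y\cdot\Delta'(x)=2\Delta'([x,y]).$$
Drinfeld's compatibility relation requires the coefficient $1$, so it fails.

**The cobracket must vanish.** The spaces $\mathsf{HG}(0;2,1)$ and $\mathsf{HG}(0;3,0)$ are spanned by $Y_{2,1}$ and $Y_{3,0}$. By Theorem A, a morphism as in (a) sends the cobracket to some $bY_{2,1}$ and the associator to some $\mu Y_{3,0}$.

The space $H(\mathsf{HG})(0;2,2)$ is spanned by three trivalent trees, with the single relation $\pm T_1\pm T_2\pm T_3=0$. Let $T_1$ be the tree separating the inputs from the outputs. In Drinfeld's five-term relation, one term gives $T_1$, two give $T_2$ and two give $T_3$. Its image is therefore
$$b\,(\pm T_1+\epsilon T_2+\epsilon'T_3),\qquad\epsilon,\epsilon'\in\{0,\pm2\}.$$
Whatever the signs are, this vanishes only if $b=0$.

**Existence in (a) and (b).** By §2.1 we may take $D=1$; this also fixes the signs of the $Y_{m,n}$. The properad $\mathrm{Hoqlieb}_{0,0}$ is free on odd symmetric generators $q_{m,n}$, with $m\ge1$, $n\ge0$ and $m+n\ge3$, and $\delta q=-q\star q$.

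In $\mathsf{HG}$, the series $s$ is now odd, and $t$ is even and antisymmetric. Put $(tp)^j=p_it^{ij}$. The relation $\delta\ell=-\ell\star\ell$ for $\ell=(tp)^j\partial_js$ reads $\delta s=-\frac12t^{ij}\partial_is\,\partial_js$.

For a formal parameter $\lambda$, write $u_\pm=u(x\pm\lambda\,tp)$. For signs $\epsilon,\eta$ put
$$B_{\epsilon\eta}=t^{ij}(\partial_is)_\epsilon(\partial_js)_\eta.$$
Then $B_{+-}=B_{-+}$ and $s_\epsilon\star s_\eta=\eta\lambda B_{\epsilon\eta}$. For $\tilde q=(s_+-s_-)/2\lambda$ we obtain
$$\tilde q\star\tilde q=\frac{B_{++}+B_{+-}-B_{-+}-B_{--}}{4\lambda}=\frac{B_{++}-B_{--}}{4\lambda}=-\delta\tilde q.$$
The coefficients of $\tilde q$ are those in (b), with $\mu=\lambda^2$. This proves existence in (b), and passing to cohomology completes (a).

The associator attached to a Casimir element goes back to Drinfeld [D]. Safronov [S] obtains it by lowering the shift of a Poisson structure by one, which explains the passage from $c$ to $c-1$.

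**Uniqueness in (b).** In the degree of $q_{m,n}$, the space $\mathsf{HG}(0;m,n)$ is spanned by $Y_{m,n}$. For $m+n\ge4$ we have $\delta Y_{m,n}\ne0$. So the image of $q_{m,n}$ is determined by that of $\delta q_{m,n}$, which involves only generators of smaller valence.

**Part (c).** We lift the morphism of (b) through $F$. Send $q_{1,n}$ to $f_{1,n}$, and treat the other generators by induction on $m+n$.

Let $z\in\mathsf C$ be the already defined image of $\delta q_{m,n}$. Choose $y$ such that $F(y)$ is the prescribed image of $q_{m,n}$. Then $z-\delta y$ is a cocycle in $\ker F$, which is acyclic by Proposition 2. Write it as $\delta y'$ with $y'\in\ker F$, and send $q_{m,n}$ to $y+y'$.

Now compose with $\mathsf C\to\mathsf{tw}\,\mathrm{Holieb}\to\mathsf{tw}P$. The choices were made independently of $P$, so the result is natural. ∎

## 5. Proof of Theorem C

Let $D=0$. We first treat the involutive case with $n=0$ and $2g+m\ge3$. We construct an explicit section $\Theta$ of $F$, and then identify the image of $\Theta$ in ribbon graphs using a map from the arc complex to the curve complex.

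### 5.1. Graphs, curves and arcs

Graphs in $\mathsf C^\diamond$ and $\mathsf{tw}\,\mathrm{Holieb}^\diamond$ are oriented by ordering their vertices other than $\gamma$. Graphs in $\mathsf{HG}^\diamond$ are oriented by ordering their edges and legs, and ribbon graphs by ordering their edges.

We identify a sum $\sum_G\eta(G)\,G/|\mathrm{Aut}\,G|$ with the function $\eta$ on oriented graphs. Each splitting differential then becomes the transpose of the corresponding contraction.

We write oriented simplices as wedge products of vertices, extended multilinearly. Chains are graded by the number of vertices, and $\tilde C$ denotes augmented chains.

Let $\Sigma$ be a compact oriented surface of genus $g$ with boundary circles $b_1,\dots,b_m$. Let $\mathrm{Mod}$ be its pure mapping class group, with isotopies allowed to rotate the boundary. Fix a hyperbolic metric with geodesic boundary. Disjointness of isotopy classes refers to their geodesic representatives, with arcs orthogonal to the boundary.

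**Curves.** Let $\mathcal C$ be the curve complex. Let $\hat{\mathcal C}$ be its join with the simplex on $b_1,\dots,b_m$. Let $K\subset\hat{\mathcal C}$ consist of the simplices that omit some $b_i$. Put $Q=C(\hat{\mathcal C},K)$, which is a shift of $\tilde C(\mathcal C)$. Passing from multicurves to their dual graphs gives
$$\mathrm{Hom}_{\mathrm{Mod}}(Q,\mathbb Q)=\mathsf{HG}^\diamond(g;m,0).$$
The cohomology in degree $k$ is $\tilde H^{k-m-1}(\Delta_{g,m})$, where $\Delta_{g,m}=|\mathcal C|/\mathrm{Mod}$. By [CGP], $\Delta_{g,m}$ is the dual complex of the boundary of $\overline{\mathcal M}_{g,m}$, and this group is $W_0H_c^{k-m}(\mathcal M_{g,m})$.

**Arcs.** Let $\mathcal A$ be the arc complex. Let $\mathcal A_\infty$ consist of the arc systems that do not cut $\Sigma$ into discs. Put $R=C(\mathcal A,\mathcal A_\infty)$, with the negative of the simplicial differential.

The arc systems spanning $R$ are dual to ribbon graphs with all valences at least three. Restricting functions to these graphs is a quasi-isomorphism [M2]
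$$r:\mathsf{tw}\,\mathrm{RGra}(g;m,0)\to\mathrm{Hom}_{\mathrm{Mod}}(R,\mathbb Q).$$

We use three classical facts.

- **(T1)** For a compact connected oriented surface with $\chi<0$, the complex of essential arcs ending on a given nonempty set of boundary circles is contractible [Har, Hat].
- **(T2)** The space $|\mathcal A|\setminus|\mathcal A_\infty|$ is equivariantly homeomorphic to the product of Teichmüller space $\mathcal T$ with an open $(m-1)$-simplex [Har]. This is how ribbon graphs compute $H_c(\mathcal M_{g,m})$.
- **(T3)** Harvey's bordification $\hat{\mathcal T}$ is a contractible manifold with corners, with a proper cocompact action of $\mathrm{Mod}$. Its closed boundary faces are contractible and have nerve $\mathcal C$. Its quotient is the real oriented blow-up of $\overline{\mathcal M}_{g,m}$ along the boundary ([Har, §3], [BF, §6.1]).

For a compact subsurface $Z\subset\Sigma$, let $w(Z)$ be the average of those boundary circles of $Z$ that are noncontractible in $\Sigma$, counted with multiplicity. This is a linear combination of vertices of $\hat{\mathcal C}$. Put $w(Z)=0$ if there are no such circles. The boundary circles of nested subsurfaces can be made disjoint, so their $w$'s can be wedged.

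### 5.2. A section of $F$

Let $G$ be a graph in $\mathsf C^\diamond(g;m,0)$ or $\mathsf{tw}\,\mathrm{Holieb}^\diamond(g;m,0)$. Replace each vertex of weight $a$ by a surface of genus $a$ with one boundary circle per half-edge, and each $\gamma$ by a disc. Gluing these pieces gives $\Sigma$, with an identification that is unique up to $\mathrm{Mod}$.

Call an order $v_1\prec\dots\prec v_k$ of the vertices other than $\gamma$ *admissible* if edges go from earlier to later vertices. Let $Z_j$ be the union of the $\gamma$-discs and the pieces $v_1,\dots,v_j$. Define
$$w(G,\prec)=w(Z_1)\wedge\dots\wedge w(Z_k),\qquad\theta(G)=\sum_{\prec}\mathrm{sgn}(\prec)\,w(G,\prec)\in Q_{\mathrm{Mod}}. \tag{4}$$
The sum is over admissible orders, and the sign compares $\prec$ with the orientation of $G$. Define $\Theta:\mathsf{HG}^\diamond(g;m,0)\to\mathsf C^\diamond(g;m,0)$ by $\Theta\xi=\xi\circ\theta$.

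**Lemma 3.** *The map $\Theta$ is a chain map, and $F\Theta=\mathrm{id}$.*

*Proof.* For $G$ in $\mathsf C^\diamond$, no piece is a disc. So all gluing circles are noncontractible, and each $w(Z_j)$ has coefficient sum $1$. The boundary of $w(G,\prec)$ is the sum of the terms omitting $w(Z_j)$, with signs $(-1)^{j-1}$.

The term $j=k$ is zero in $Q$. Indeed, $v_k$ is stable and carries some output leg $b_i$, and no boundary circle of an earlier $Z_j$ is isotopic to $b_i$.

Let $j<k$. If $v_j$ and $v_{j+1}$ are not adjacent, the term cancels against the order that exchanges them. Otherwise, merging them gives a graph of $\mathsf C^\diamond$ with an admissible order. Every merging of two vertices of $G$, together with an admissible order on the result, arises exactly once in this way.

The formula $\delta f=-f\star f$ replaces a vertex by "lower $\wedge$ upper". Its transpose therefore also has the sign $(-1)^{j-1}$. So $\Theta$ is a chain map.

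Now fix an oriented stable graph $\Gamma$, viewed as a simplex whose vertices are its edges and legs. For a forest $A$ as in Proposition 2, let $G_A$ be the corresponding graph, oriented so that $F(G_A)=\Gamma$. We must show that $\sum_A\theta(G_A)=\Gamma$.

All outputs of a vertex $v$ of $G_A$ lie on one edge or leg $\varepsilon(v)$ of $\Gamma$. The map $\varepsilon$ is an orientation-preserving bijection. Fix an admissible order, and let $u_j$ be the sum of the boundary circles of $Z_j$. Then $u_j-u_{j-1}$ is $\varepsilon(v_j)$ or $2\varepsilon(v_j)$, plus a combination of the $\varepsilon(v_i)$ with $i<j$.

This change of basis is triangular with positive diagonal. So each term of $\theta(G_A)$ equals $\Gamma$ times the relative volume of the simplex $[w(Z_1),\dots,w(Z_k)]$ in $\Gamma$. It remains to show that these simplices, over all $A$ and $\prec$, tile $\Gamma$.

A positive combination $\sum c_ju_j$ assigns lengths to the edges and legs of $\Gamma$. Give $v_j$ the depth $c_j+\dots+c_k$, and give the ends of the legs depth $0$. Depth then has slope $\pm1$ along each edge of $G_A$, and every point has a descending path to the end of a leg. Hence depth is the distance to the ends of the legs.

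Conversely, take generic lengths. Every vertex has a unique shortest path to the set of ends, and the first steps of these paths form a forest $A$. Each remaining edge or leg contains one local maximum of the distance, where we place $f^0_{2,0}$. Decreasing distance orders the vertices of $G_A$; by the triangularity above, ties occur only on hyperplanes. So a generic point of $\Gamma$ lies in exactly one of the simplices, and their volumes sum to $1$. ∎

### 5.3. From arcs to curves

For an arc system $\tau$, let $\Sigma_\tau$ be the complement of a thin neighbourhood of $\tau$, and put $w(\tau)=w(\Sigma_\tau)$. This vanishes exactly when $\tau$ cuts $\Sigma$ into discs. Define an equivariant map $\Psi:R\to Q$ by
$$\Psi(a_1\wedge\dots\wedge a_k)=\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\,w(\tau^\pi_1)\wedge\dots\wedge w(\tau^\pi_k),\qquad\tau^\pi_j=\{a_{\pi(j+1)},\dots,a_{\pi(k)}\}. \tag{5}$$
We also write $\rho$ for the composite $\mathsf{tw}\,\mathrm{Holieb}^\diamond\to\mathsf{tw}\,\mathrm{Lieb}^\diamond\to\mathsf{tw}\,\mathrm{RGra}$.

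**Lemma 4.** *We have $r\rho\,\iota\,\Theta=\Psi^*$.*

*Proof.* For a graph $G$ in $\mathsf{tw}\,\mathrm{Holieb}^\diamond$, let $G^\circ$ be $G$ with its $\gamma$'s deleted. By the definition of $\iota$, the value $(\iota\eta)(G)$ is $\eta(G^\circ)$ if $G^\circ$ is a graph of $\mathsf C^\diamond$, and is zero otherwise.

In the first case $\theta(G)=\theta(G^\circ)$. In the second case $G^\circ$ has a vertex of type $(1,0,0)$ or $(1,1,0)$. If this vertex is $v_j$, then $w(Z_j)=w(Z_{j-1})$, where $w(Z_0)=0$. So $\theta(G)=0$. It follows that
$$\iota\Theta\xi=\sum_{(G,\prec)}\frac{\xi(w(G,\prec))}{|\mathrm{Aut}(G,\prec)|}\,(G,\prec),$$
where the sum is over isomorphism classes of admissibly ordered graphs, each oriented by its order.

The map $\rho$ kills $G$ unless all its vertices are brackets, cobrackets or $\gamma$'s. In that case the composition rule of $\mathrm{RGra}$ computes $\rho(G)$ as follows. Start with one disc for each $\gamma$. For $v_1,v_2,\dots$ in turn, attach a band in all possible ways:

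- for a bracket, join its two input circles;
- for a cobracket, join its input circle to itself, and match the two new circles with its outputs.

Conversely, a ribbon graph $X$ with ordered edges determines an ordered graph $G(X,\prec)$ recording these band attachments. So $\rho(G,\prec)$ is the sum of the $(X,\prec)$ over isomorphism classes of triples
$$\big(X,\ \prec,\ \varphi:G(X,\prec)\cong(G,\prec)\big).$$

These triples have no automorphisms, because $\varphi$ distinguishes the two ends or the two sides of the first edge. Hence a given $(X,\prec)$ occurs $|\mathrm{Aut}(G,\prec)|/|\mathrm{Aut}(X,\prec)|$ times. Therefore
$$(\rho\iota\Theta\xi)(X)=\sum_\prec\mathrm{sgn}(\prec)\,\xi\big(w(Z_1)\wedge\dots\wedge w(Z_k)\big).$$
Here $\prec$ runs over all orders of the edges of $X$, and $Z_j$ is the union of the vertex discs and the first $j$ bands. If $X$ is dual to the arcs $a_1,\dots,a_k$, then $Z_j=\Sigma_{\tau_j^\pi}$, and we obtain (5). ∎

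The next lemma is a version of Harer's comparison of arcs and curves [Har, §3].

**Lemma 5.** *The map $\Psi$ is a quasi-isomorphism.*

*Proof.* Let $\bar w$ send a flag of simplices of $\mathcal A_\infty$ to the wedge of their $w$'s. All curves involved are disjoint from a common arc, so they omit some $b_i$. Thus $\bar w$ is a chain map into $\tilde C(K)$. Let $\psi$ be barycentric subdivision followed by $\bar w$. Formula (5) is the composite
$$R\xrightarrow{\ \partial_\infty\ }\tilde C(\mathcal A_\infty)\xrightarrow{\ \psi\ }\tilde C(K)\xrightarrow{\ \wedge\,w(\Sigma)\ }Q,$$
where $\partial_\infty$ takes the part of the boundary lying in $\mathcal A_\infty$.

The first map is a quasi-isomorphism because $\mathcal A$ is contractible. The last is one because $\hat{\mathcal C}$ is a cone: up to sign it inverts the connecting homomorphism. It remains to treat $\psi$.

Let $W$ be the poset of disjoint pairs $(\tau,\sigma)$ of nonempty simplices of $\mathcal A_\infty$ and $K$. It is closed downwards in the product of the face posets. We check that the fibres of both projections are contractible.

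For fixed $\tau$, the curves disjoint from $\tau$ span a subcomplex $K_\tau$. It is a cone on any noncontractible boundary circle of $\Sigma_\tau$.

For fixed $\sigma$, the arcs disjoint from $\sigma$ span the join of the arc complexes of the pieces of $\Sigma$ cut along $\sigma$. Arcs may end only on the circles $b_i\notin\sigma$. There is at least one such circle, so the join is contractible by (T1).

By Quillen's fibre lemma [Q, §1], both projections from $W$ are homotopy equivalences.

Finally, assign to a chain $(\tau_0,\sigma_0)<\dots<(\tau_j,\sigma_j)$ the contractible complex $K_{\tau_0}$. This is an acyclic carrier. It carries both $\bar w\circ\mathrm{pr}_1$ and the chain map sending the chain to the wedge of the barycentres of the $\sigma_i$. The latter induces $\mathrm{pr}_2$ on homology. So the two maps are homotopic, and $\psi$ is a quasi-isomorphism. ∎

### 5.4. Conclusion

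The inclusion of weight zero is the composite
$$\tilde H^{j-1}(\Delta_{g,m})\to\tilde H^{j-1}(\partial\overline{\mathcal M}_{g,m})\to H^j_c(\mathcal M_{g,m}),$$
where the first arrow comes from the nerve map of a normal crossings divisor to its dual complex. By (T3), this nerve map lifts to an equivariant homotopy equivalence $\partial\hat{\mathcal T}\to|\mathcal C|$.

Choose an equivariant triangulation of $\hat{\mathcal T}$, and put $S=C(\hat{\mathcal T},\partial\hat{\mathcal T})$, suitably shifted. The inclusion of weight zero is then $N^*$, for the equivariant quasi-isomorphism
$$N:S\to\tilde C(\partial\hat{\mathcal T})\to\tilde C(\mathcal C)\cong Q.$$

Both $R$ and $S$ have finitely many orbits of cells, with finite stabilizers. So they are bounded complexes of finitely generated projective $\mathbb Q[\mathrm{Mod}]$-modules. By Lemma 5, both resolve $Q$. Hence there is an equivariant homotopy equivalence $u:R\to S$ with $Nu\simeq\Psi$. In particular, $\Psi^*=u^*N^*$ is injective on cohomology.

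To identify $u^*$, apply $(-)^\vee=\mathrm{Hom}_{\mathrm{Mod}}(-,\mathbb Q[\mathrm{Mod}])$. The complexes $S^\vee$ and $R^\vee$ consist of finitely supported cochains. They compute the compactly supported cohomology of $\mathcal T$ and, by (T2), of $\mathcal T$ times an open simplex. Each is therefore a shifted projective resolution of the trivial module $\mathbb Q$.

On coinvariants, each resolution gives the Poincaré duality identification of $H_c(\mathcal M_{g,m})$ with $H_\bullet(\mathrm{Mod};\mathbb Q)$. The homotopy equivalence $u^\vee$ lifts multiplication by a nonzero scalar on $\mathbb Q$, so it induces that scalar on group homology. Thus $\Psi^*$ is a nonzero multiple of the inclusion of weight zero.

By Proposition 2 and Lemma 3, $\Theta$ inverts $F$ on cohomology. Lemma 4 now proves Theorem C in the involutive case with $n=0$.

For $n>0$, compose all inputs with $t$. This operation commutes with $\rho$, and by Theorem A it is an isomorphism on the cohomology of the source. So both the description of the cohomology and the injectivity follow from type $(g;m+n,0)$.

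For the ordinary case, the zigzags of Theorem A commute with the inclusions of the graphs whose vertices all have weight $0$. The inclusion $\mathsf{HG}(g;N,0)\to\mathsf{HG}^\diamond(g;N,0)$ is the identity for $g=0$. For $g\ge1$ it is a quasi-isomorphism unless $(g,N)=(1,1)$ ([CGP], [AWZ, Lemma 5]). This proves the last assertion. In the excluded type, $\mathsf{HG}$ is spanned by a loop with one hair, whereas $W_0H_c(\mathcal M_{1,1})=0$. ∎

**Remark.** Since $\rho$ is injective on cohomology in type $(0;2,2)$, the cobracket (1) also violates Drinfeld's relation in $H(\mathsf{tw}\,\mathrm{RGra})$. So the map to the gravity properad in [M2] needs the same correction as in Theorem B.

**Proof of Corollary D.** The Merkulov–Willwacher map attaches input and output legs to an oriented graph in all ways, and then applies $\mathrm{Holieb}\to\mathrm{RGra}$. The operator $\Delta_1$ increases the number of boundary components. So projection to ribbon graphs with one boundary component is a chain map. In loop order $g$, the resulting composite is
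$$\mathsf{OGC}_1\to\mathsf C(g;1,0)\xrightarrow{\ \rho\iota\ }\mathsf{tw}\,\mathrm{RGra}(g;1,0).$$

For $g\ge2$, the second arrow is injective on cohomology by Theorem C. By [AWZ, Theorem 3], the first is identified on cohomology with the map $\mathsf{GC}_0\to\mathsf{HG}(g;1,0)$ that attaches one hair in all ways.

That map is known to be injective on cohomology, by the following transfer argument. On the dual complexes, consider
$$\Gamma\longmapsto\sum_v(\mathrm{val}(v)-2)\,\Gamma_v,$$
where $\Gamma_v$ is $\Gamma$ with a hair at $v$. This commutes with edge contraction, because $\mathrm{val}-2$ is additive. Following it by deletion of the hair gives multiplication by $2g-2\ne0$. So the composite above is injective on cohomology, and hence so is the Merkulov–Willwacher map. ∎

## References

- **[AWZ]** A. Andersson, T. Willwacher, M. Živković, *Oriented hairy graphs and moduli spaces of curves*, arXiv:2005.00439.
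- **[BF]** M. Boggi, L. Funar, *Automorphisms of procongruence curve and pants complexes*, arXiv:2004.04135.
- **[CGP]** M. Chan, S. Galatius, S. Payne, *Topology of moduli spaces of tropical curves with marked points*, arXiv:1903.07187.
- **[CMW]** R. Campos, S. Merkulov, T. Willwacher, *The Frobenius properad is Koszul*, Duke Math. J. 165 (2016).
- **[D]** V. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).
- **[Har]** J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).
- **[Hat]** A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- **[HV]** V. Hinich, A. Vaintrob, *Cyclic operads and algebra of chord diagrams*, arXiv:math/0005197.
- **[K]** A. Kalugin, *Oriented Getzler–Kapranov complexes and framed curves*, arXiv:2210.16267.
- **[M1]** S. Merkulov, *Twisting of properads*, arXiv:2209.06742.
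- **[M2]** S. Merkulov, *Gravity properad and moduli spaces $\mathcal M_{g,n}$*, arXiv:2108.10644.
- **[MV]** M. Markl, A. Voronov, *PROPped up graph cohomology*, Progr. Math. 270 (2009).
- **[MW1]** S. Merkulov, T. Willwacher, *Props of ribbon graphs, involutive Lie bialgebras and moduli spaces of curves*, arXiv:1511.07808.
- **[MW2]** S. Merkulov, T. Willwacher, *Deformation theory of Lie bialgebra properads*, arXiv:1512.05252.
- **[Q]** D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978).
- **[S]** P. Safronov, *Poisson–Lie structures as shifted Poisson structures*, arXiv:1706.02623.
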